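\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\sD}{\mathscr D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\kb}{\mathfrak b}
\newcommand{\kg}{\mathfrak g}
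\newcommand{\kh}{\mathfrak h}
\newcommand{\kq}{\mathfrak q}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\hess}{\sqrt{-1}\,\partial\bar\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Transverse uniformization by unit balls]{Transverse uniformization of quasi-projective manifolds by unit balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simpson and Deng characterized ball quotients by a stability condition and a Chern class equality for the log cotangent bundle. We extend their theorem to saturated locally free subsheaves of any rank. Such a subsheaf satisfies the two conditions only if it is pulled back from a ball quotient of finite volume, or from a ball factor of a Shimura variety. The Kodaira dimension of its determinant decides which case occurs. We prove the corresponding result for every bounded symmetric domain, and in rank two we remove the stability condition.
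\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This paper extends the uniformization theorem of Simpson \cite{Sim88} and Deng \cite[Theorem A]{Den22} from the log cotangent bundle to its subsheaves.

\begin{thmx}\label{A}
Let $X$ be a complex projective manifold of dimension $n\geq2$, let $D$ be a simple normal crossing divisor, and let $L$ be an ample line bundle. Let $F\subset\Omega^1_X(\log D)$ be a saturated locally free subsheaf of rank $r\geq1$. Assume that the log Higgs bundle
\[
(E,\theta):=(F\oplus\cO_X,\theta),\qquad \theta(a,b)=(0,a),
\]
is $\mu_L$-polystable. Then
\begin{equation}\label{MY}
\Big(2c_2(F)-\frac r{r+1}c_1(F)^2\Big)\cdot c_1(L)^{n-2}\geq0.
\end{equation}
Suppose that equality holds. Then there are a representation $\rho:\pi_1(X-D)\to PU(r,1)$, with image $\Gamma$, and a $\rho$-equivariant holomorphic map $f:\widetilde{X-D}\to\bB^r$ such that $df_1,\dots,df_r$ generate the pull-back of $F$. In particular $F$ defines a foliation of codimension $r$. Moreover, exactly one of the following holds.
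\begin{enumerate}
\item[(i)] $\kappa(\det F)=r$, the foliation is algebraically integrable, and $\Gamma$ is a lattice in $PU(r,1)$. The map $f$ induces a proper surjective holomorphic map
\[
X-D_\infty\longrightarrow\Gamma\backslash\bB^r,
\]
where $D_\infty$ is the union of the components of $D$ along which $F$ has a pole.
\item[(ii)] $\kappa(\det F)=-\infty$, the foliation has no non-constant rational first integral, and $\Gamma$ is dense in $PU(r,1)$. There are a bounded symmetric domain $\sD'$, an irreducible arithmetic lattice $\Lambda\subset PU(r,1)\times\Aut(\sD')$, a homomorphism $(\rho,\rho'):\pi_1(X-D)\to\Lambda$ and a $\rho'$-equivariant holomorphic map $f':\widetilde{X-D}\to\sD'$. Thus $(f,f')$ induces a map to a Shimura variety
\[
X-D\longrightarrow\Lambda\backslash(\bB^r\times\sD'),
\]
and $F|_{X-D}$ is the pull-back of the cotangent bundle of the ball factor.
\end{enumerate}
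If $r=n$, then {\rm(i)} holds, $f$ is biholomorphic, and $X-D\simeq\Gamma\backslash\bB^n$.
\end{thmx}

Quotients are regarded as orbifolds. The inequality \eqref{MY} is a case of Mochizuki's Bogomolov--Gieseker inequality, and the existence of $f$ follows from \cite{Den22}. Our contribution is the alternative (i)--(ii) for $1<r<n$. The conditions are also necessary: by Proposition \ref{corr}, every generically submersive equivariant map to $\bB^r$ with unipotent local monodromy gives a stable log Higgs bundle with equality in \eqref{MY}. Saturation cannot be omitted (Example \ref{exsat}).

The proof works for any bounded symmetric domain $\sD=G_0/K_0$, where $G_0=\Aut(\sD)^\circ$. A \emph{uniformizing bundle} in the sense of \cite{Sim88,Den22} is a principal system of log Hodge bundles $(P,\tau)$ for which $\tau$ is an isomorphism (see \S\ref{secprin}). We only ask that $\tau$ be surjective in codimension one.

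\begin{thmx}\label{B}
Let $X,D,L$ be as above, and let $(P,\tau)$ be a principal system of log Hodge bundles for $G_0$. Assume that $\tau$ is surjective outside a subset of codimension at least two, and that $(P\times_K\kg,\ad\tau)$ is $\mu_L$-polystable with $ch_2(P\times_K\kg)\cdot c_1(L)^{n-2}=0$.

Then there are a bounded symmetric domain $\sD'$, a lattice $\Lambda\subset G_0\times\Aut(\sD')$, a homomorphism $\pi_1(X-D)\to\Lambda$ and an equivariant holomorphic map
\[
(f,f'):\widetilde{X-D}\longrightarrow\sD\times\sD'\qquad\text{with}\quad df=\tau .
\]
One can take $\sD'$ to be a point if and only if the foliation $\ker\tau$ is algebraically integrable.
\end{thmx}

In rank two, stability can be replaced by a numerical condition. This settles the equality case of Miyaoka's inequality \cite{Miy77} for the following subsheaves, in any dimension. The analogous statement fails in rank three (Example \ref{exstab}).

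\begin{corx}\label{C}
Let $F\subset\Omega^1_X(\log D)$ be saturated and locally free of rank two, with $c_1(F)\cdot c_1(L)^{n-1}>0$ and $c_1(F)^2\cdot c_1(L)^{n-2}>0$. Then $(3c_2(F)-c_1(F)^2)\cdot c_1(L)^{n-2}\geq0$, and in case of equality all conclusions of Theorem \ref{A} hold.
\end{corx}

We do not know whether, in case (ii), the image of $\pi_1(X-D)$ must have finite index in $\Lambda$.

\subsection{A brief history}
For $F=\Omega^1_X(\log D)$, Theorem \ref{A} is due to Simpson \cite[Proposition 9.8]{Sim88} when $D=\varnothing$, and to Deng \cite{Den22} when $D$ is smooth. Deng also identifies $X$ with the toroidal compactification. Jiang--Li \cite{JL26} showed that the smoothness of $D$ is automatic, and they allow orbifold divisors. There are further extensions to stacks \cite{CCP26}, to log canonical singularities \cite{Cad24}, to klt pairs and other domains \cite{GP24}, and to intermediate Kodaira dimension \cite{Mul26}. All of these concern the whole cotangent sheaf.

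At the other end, the case $r=1$ is essentially contained in Touzet's theorem on codimension one foliations with pseudo-effective conormal bundle \cite{Tou16}, which is the model for our alternative. It rests on the classification of rank two local systems by Corlette--Simpson \cite{CS08}. In higher codimension, Claudon--Touzet \cite{CT} decompose regular transversely K\"ahler foliations of negative transverse Ricci curvature, and transversely symmetric foliations appear among their building blocks. Related results on representations of projective groups are Zuo's factorization theorem \cite{Zuo94} and the theorem of Langer--Simpson on rigid local systems of rank three \cite{LS18}.

\subsection{Main strategy}
When $r=n$, one proves that the pull-back of the Bergman metric is complete. When $r<n$ this pull-back is degenerate, the foliation may be singular, and $\Gamma$ need not be discrete. We proceed as follows.

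\smallskip\noindent\textbf{Step 1.} If the leaves are not algebraic, every rational transverse tensor which is constant along the leaves comes from an invariant tensor on $\sD$ (\S\ref{secgal}). The lemma behind this is a special case of the Ax--Schanuel theorem of Bl\'azquez-Sanz--Casale--Freitag--Nagloo \cite{BCFN}. We give a short proof following their method.

\smallskip\noindent\textbf{Step 2.} Still in this case, we represent infinitesimal deformations of $\rho$ by such tensors, and deduce that $\rho$ is rigid. As in \cite{Sim92,CS08,BU23}, its Galois conjugates then form an integral variation of Hodge structures. Step 1 forces their period domains to be Hermitian (\S\ref{secshi}). Ax--Schanuel has been used in a related way in \cite{BKU24}, and in \cite{Khe} to bound the dimension of period images.

\smallskip\noindent\textbf{Step 3.} If the leaves are algebraic, we construct transverse cusp forms. Their transverse derivatives extend across the singularities of the foliation by Hartogs' theorem, as in Malgrange's work \cite{Mal77}. We compute the mean square of their Taylor coefficients over $X-D$ exactly. It follows that these forms continue analytically to all of $\sD$, and that $\Gamma$ is a lattice (\S\ref{seclat}).

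\section{Transverse structures and systems of log Hodge bundles}

Throughout, $U:=X-D$, and $\omega_X\in c_1(L)$ is a K\"ahler form. We denote by $\omega_P$ a complete K\"ahler form on $U$ of Poincar\'e type. It has finite volume, and $\omega_X\leq C\omega_P$.

\subsection{Variations of Hodge structures}
We use the following known facts.

\smallskip\noindent\textbf{(H1)} \cite{Gri70,Sch73,CKS86}. Let $(V,\nabla)$ be a polarized real variation of Hodge structures on $U$ with unipotent local monodromy, and let $\bar V$ be Deligne's extension with nilpotent residues. The Hodge filtration $\Fil^\bullet$ extends to a filtration of $\bar V$ by subbundles, which are therefore algebraic. The Hodge metric is \emph{adapted to log order}: in a local frame of $\bar V$, its matrix and the inverse matrix are bounded by a power of $-\log|z_1\cdots z_\ell|$, where $D=(z_1\cdots z_\ell=0)$. The variation extends across the components of $D$ with trivial local monodromy. Along every other component, $\theta:=\gr\nabla$ has non-zero residue.

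\smallskip\noindent\textbf{(H2)} \cite[1.11--1.13]{Del87}. A polarized complex variation on a quasi-projective manifold has semisimple monodromy, and the Hodge components of a global flat section are flat. On an irreducible local system, the Hodge decomposition is unique up to a shift of indices.

\smallskip\noindent\textbf{(H3)} \cite{Sai90}, with real coefficients. If $V$ is as in (H1) and has weight $0$, then $H^1(U,V)$ carries a real mixed Hodge structure of weights $\geq1$. Its Hodge filtration is induced by the subcomplexes $\Omega_X^\bullet(\log D)\otimes\Fil^{p-\bullet}$ of the log de Rham complex.

\subsection{Transverse structures}
Let $\sD=G_0/K_0$ be a bounded symmetric domain of dimension $r$, with $G_0=\Aut(\sD)^\circ$. Let $G$ and $K$ be the complexifications of $G_0$ and $K_0$, with $G$ adjoint. Write $\kg=\kg^{-1}\oplus\kg^0\oplus\kg^1$ for the Hodge decomposition of the Lie algebra of $G$, and $\kg_0$ for the Lie algebra of $G_0$. Let $Q\subset G$ be the parabolic subgroup with Lie algebra $\kq=\kg^0\oplus\kg^1$. Then $\sD$ is open in $G/Q$.

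\begin{dfn}
A \emph{transverse $\sD$-structure} on $(X,D)$ consists of a representation $\rho:\pi_1(U)\to G_0$ with unipotent local monodromy and a $\rho$-equivariant holomorphic map $f:\widetilde U\to\sD$ of generic rank $r$. A point is \emph{regular} if $df$ has rank $r$ there. We put $\Gamma:=\rho(\pi_1(U))$.
\end{dfn}

The representation $\Ad\rho$ underlies a polarized real variation $V$ of weight $0$. By (H1), the flat principal $G$-bundle of $\rho$ extends to an algebraic principal bundle $\cP\to X$ with a logarithmic connection, and $f$ defines an algebraic reduction $\cQ\subset\cP$ to $Q$. In a flat local trivialization over $U$,
\begin{equation}\label{Q}
\cQ=\{(x,g)\mid gQ=f(x)\},\qquad\text{with connection form}\quad\varpi=g^{-1}dg .
\end{equation}
The differential of $f$ extends to a map $\theta:T_X(-\log D)\to\bar V/\Fil^0$. Its transpose makes
\[
F_f:=(\bar V/\Fil^0)^*
\]
a locally free subsheaf of $\Omega^1_X(\log D)$. The structure is \emph{saturated} if $F_f$ is saturated, that is, if $\theta$ is surjective in codimension one.

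Let $D_\infty$ be the union of the components of $D$ with non-trivial local monodromy. By (H1), these are the components along which $F_f$ has a pole, and $(f,\rho)$ extends to a transverse structure on $(X,D_\infty)$ with the same sheaf $F_f$. Let $\omega$ be the pull-back by $f$ of the Bergman form. It is a closed semipositive form with $\omega^{r+1}=0$, and $\omega\leq C\omega_P$ by the Ahlfors--Schwarz lemma. The curvature of $\det F_f$ is a positive multiple of $\omega$.

The foliation $\ker df$ is \emph{algebraically integrable} if its general leaves are algebraic. Equivalently, on some dense Zariski open set $U_0$ it equals $\ker dq$, for a smooth surjective morphism $q:U_0\to Y$ with connected fibers.

\begin{lem}\label{basic}
Let $(f,\rho)$ be a transverse $\sD$-structure.
\begin{enumerate}
\item[(i)] $\Gamma$ is Zariski dense in $G$.
\item[(ii)] If $\Gamma$ is discrete, then $X-D_\infty\to\Gamma\backslash\sD$ is proper and surjective, $\Gamma$ is a lattice, and $\ker df$ is algebraically integrable.
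\item[(iii)] Let $U_0\to U$ be \'etale, and let $q:U_0\to Y$ be smooth and surjective with connected fibers. If $\rho$ is trivial on the fundamental groups of the fibers, then $\ker dq\subset\ker df$. In particular $\dim Y\geq r$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) After a finite \'etale cover, the Zariski closure $H$ of $\Gamma$ is connected. It is reductive by (H2), so it is the pointwise stabilizer of its invariant tensors. By (H2), these tensors are killed by $\theta$ and by its conjugate. At a regular point this shows that the Lie algebra of $H$ contains $\kg^{-1}$ and $\kg^1$, which generate $\kg$.

(ii) The properness argument is that of Griffiths \cite{Gri70}. Suppose that $x_j$ tends to a point of $D_\infty$, and that $f(\tilde x_j)\to z\in\sD$ for suitable lifts. The small loop through $x_j$ around a component of $D_\infty$ has $\omega$-length tending to $0$. So there are non-trivial unipotent elements $\gamma_j\in\Gamma$ with $\gamma_jf(\tilde x_j)\to z$. By discreteness, $\gamma_j$ fixes $z$ for large $j$ and has finite order, which is absurd.

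Hence the map is proper. Its image is analytic of dimension $r$, so it is surjective. Its fibers are compact analytic subsets of $X$, so they are algebraic. The general fiber has $L$-degree at least one, and therefore
\[
\mathrm{Vol}(\Gamma\backslash\sD)\leq\int_U\omega^r\wedge\omega_X^{n-r}<\infty .
\]

(iii) On a fiber of $q$, the map $f$ is single valued and bounded. Bounded holomorphic functions on a connected quasi-projective manifold are constant.
\end{proof}

\subsection{Principal systems of log Hodge bundles}\label{secprin}
A \emph{principal system of log Hodge bundles} for $G_0$ is a principal $K$-bundle $P$ on $X$ with a morphism $\tau:T_X(-\log D)\to P\times_K\kg^{-1}$. For $\sD=\bB^r$ one has $K=GL(\kg^{-1})$. A locally free subsheaf $F\subset\Omega^1_X(\log D)$ of rank $r$ thus defines such a system, with $P\times_K\kg^{-1}=F^*$. The Higgs bundle $P\times_K\kg$ is then the trace-free part $\End_0(E)$ of $\End(E)$, where $E=F\oplus\cO_X$, and
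\begin{equation}\label{ch}
ch_2(\End_0E)=r\,c_1(F)^2-2(r+1)c_2(F).
\end{equation}

\begin{prop}\label{corr}
{\rm(i)} Let $(P,\tau)$ be a principal system with $\tau$ generically surjective. Assume that $(P\times_K\kg,\ad\tau)$ is $\mu_L$-polystable with $ch_2\cdot c_1(L)^{n-2}=0$. Then there is a transverse $\sD$-structure with $df=\tau$ and $F_f=(P\times_K\kg^{-1})^*$.

{\rm(ii)} For any transverse $\bB^r$-structure, $(F_f\oplus\cO_X,\theta)$ is $\mu_L$-stable and $F_f$ satisfies equality in \eqref{MY}.
\end{prop}

\begin{proof}
(i) Under these hypotheses, \cite[Theorem 4.1]{Den22} gives a metric reduction which makes $(P,\tau)|_U$ a principal variation of Hodge structures. Its period map $f$ satisfies $df=\tau$. The same theorem says that the Hodge metric is adapted: the sections of $P\times_K\kg$ are the sections over $U$ whose norm is $O(|z_1\cdots z_\ell|^{-\varepsilon})$ for every $\varepsilon>0$. Since the Higgs field is nilpotent, the local monodromy is unipotent \cite[Corollary 4.9]{Moc02}. By (H1), $\gr\bar V$ is described by the same growth condition, so it equals $P\times_K\kg$.

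(ii) By (H1), the Hodge metric is a harmonic metric adapted to $\gr\bar V=\End_0(E)$. By \cite[Propositions 5.1--5.3]{Moc06}, this Higgs bundle has $ch_2\cdot c_1(L)^{n-2}=0$, and it is an orthogonal sum of stable Higgs bundles of degree $0$. There is only one summand, since $V$ is irreducible by Lemma \ref{basic}(i). If $0\neq E'\subsetneq E$ is a saturated Higgs subsheaf, then $\Hom(E/E',E')$ is a Higgs subsheaf of $\End_0(E)$ of smaller rank. Hence $\mu_L(E')<\mu_L(E/E')$.
\end{proof}

\section{Differential Galois consideration}\label{secgal}

\subsection{A lemma of Ax--Schanuel type}

\begin{lem}\label{AS}
Let $G$ be a simple adjoint complex group. Let $\pi:\cP\to U$ be an algebraic principal $G$-bundle over a quasi-projective manifold, with an algebraic flat connection whose monodromy is Zariski dense. Let $\Phi:\cP\to Z$ be an equivariant morphism to a smooth $G$-variety, and let $d$ be the generic rank of $d\Phi$ on the horizontal distribution $\cH$. Then at least one of the following holds.
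\begin{enumerate}
\item[(a)] For general $p$, the orbit of $\Phi(p)$ has dimension at most $d$.
\item[(b)] There are a dense Zariski open set $U_0\subset U$ and a smooth surjective morphism $q:U_0\to Y$ with connected fibers, such that $\dim Y\leq d$ and the monodromy along the fibers is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\cG:=\cH\cap\ker d\Phi$. Let $R$ be the field of rational functions on $\cP$ whose differential kills $\cG$, and let $\cK$ be the common kernel of these differentials. Then $\cK$ is a $G$-invariant foliation with algebraic general leaves, and $\cG\subset\cK\subset\ker d\Phi$. By $G$-invariance, we may shrink $U$ so that all ranks below are constant.

The foliation $d\pi(\cK)$ on $U$ has algebraic general leaves and codimension at most $d$. After shrinking, it is $\ker dq$ for a smooth morphism $q:U_0\to Y$ which is a topological fiber bundle with connected fibers. The monodromy group of a fiber is normal in that of $U_0$, so it is trivial or Zariski dense. In the first case (b) holds. Assume the second.

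Let $\varpi$ be the connection form, and put $\kh_p:=\varpi(\cK_p)\subset\kg$. Let $v$ be a local section of $\cG$. Its flow preserves $\cK$, because $\cK$ is involutive. It preserves $\varpi$, because $v$ is horizontal and $d\varpi+\frac12[\varpi,\varpi]=0$. So the coordinates of the map $p\mapsto\kh_p$ to the Grassmannian belong to $R$, and this map is constant along the leaves of $\cK$. Restricting the Maurer--Cartan equation to a leaf shows that $\kh_p$ is a Lie subalgebra.

The map $p\mapsto\kh_p$ is equivariant, so its differential also kills the vertical vectors given by $\kh_p$. It therefore kills the horizontal part of every vector of $\cK$. This means that the $\kh_p$ form a subbundle of the adjoint bundle which is flat along the fibers of $q$. By Zariski density, $\kh_p$ is $0$ or $\kg$.

If $\kh_p=0$, a general leaf of $\cK$ is a horizontal algebraic subvariety, generically finite and dominant over a fiber of $q$. The monodromy of that fiber is then finite, a contradiction. So $\kh_p=\kg$, that is, $\cK+\cH=T_\cP$. As $d\Phi$ kills $\cK$, the morphism $\Phi$ has rank $d$. This gives (a).
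\end{proof}

\subsection{Basic sections}
Let $(f,\rho)$ be a transverse $\sD$-structure, and let $W$ be a finite dimensional algebraic $Q$-module. The bundle $\cQ\times_QW$ is locally the pull-back by $f$ of the bundle $G\times_QW$ on $G/Q$. We call a section \emph{basic} if, near a general point, it is the pull-back of a local holomorphic section.

\begin{prop}\label{van}
Assume that $\sD$ is irreducible and that $\ker df$ is not algebraically integrable. If $W^Q=0$, then $\cQ\times_QW$ has no non-zero basic rational section.
\end{prop}

\begin{proof}
After shrinking $U$, such a section is a $Q$-equivariant morphism $s:\cQ\to W$. It defines an equivariant morphism $\Phi:\cP\to G\times_QW$ by $\Phi(pg^{-1})=[g,s(p)]$ for $p\in\cQ$. Since $s$ is basic, the restriction of $\Phi$ to a horizontal leaf factors locally through $f$. Hence $d=r$ in Lemma \ref{AS}.

In case (b), Lemma \ref{basic}(iii) would give $\ker df=\ker dq$, which is excluded. So (a) holds. The orbit of $[1,s(p)]$ has dimension $r+\dim Q\cdot s(p)$, and $Q$ is connected. Thus $s(p)\in W^Q=0$.
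\end{proof}

\begin{lem}\label{sec}
For any transverse structure and any $m\geq1$, every section $s\in H^0(X,(\det F_f)^{m})$ is basic.
\end{lem}

\begin{proof}
We may assume $r<n$. Put $u:=\log(1+|s|^2)$ and $\Theta:=\omega^r\wedge\omega_X^{n-r-1}$, and let $\nabla'$ be the $(1,0)$-part of the Chern connection. Since $\omega^{r+1}=0$, the curvature term drops out and
\[
\hess u\wedge\Theta=\frac{\sqrt{-1}\{\nabla's,\nabla's\}}{(1+|s|^2)^2}\wedge\Theta\geq0 .
\]
Let $\psi:=\sum_i\log(-\log|\sigma_i|^2)$, where the $\sigma_i$ define the components of $D$ and have small norm. The forms $d\psi$ and $\hess\psi$ are bounded with respect to $\omega_P$. By (H1) we have $0\leq u\leq C(1+\psi)$, so $u\in L^1(\omega_P^n)$. Let $\chi\geq0$ be a compactly supported smooth function on $\bR$, equal to $1$ near $0$. Then
\[
\int_U\chi(\psi/j)\,\hess u\wedge\Theta=\int_Uu\,\hess\chi(\psi/j)\wedge\Theta=O(1/j).
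\]
Hence $\hess u\wedge\Theta=0$. At regular points this says that $\nabla's$ vanishes on $\ker df$. The connection is pulled back by $f$, so $s$ is basic.
\end{proof}

\section{Transcendental leaves and Shimura varieties}\label{secshi}

In this section $\sD$ is irreducible, and $(f,\rho)$ is a transverse $\sD$-structure whose foliation is not algebraically integrable. Saturation is not needed here.

\subsection{Rigidity}

\begin{prop}\label{rigid}
One has $H^1(U,V)=0$.
\end{prop}

\begin{proof}
By (H3), it suffices to prove that $\Fil^1H^1(U,V)=0$. Indeed, Hodge symmetry then leaves only types $(p,q)$ with $p,q\leq0$, whereas the weights are positive.

Let $U_0\subset U$ be a dense affine open set of regular points. The restriction $H^1(U,V)\to H^1(U_0,V)$ is injective. As $U_0$ is affine, a class in $\Fil^1$ is represented on $U_0$ by a closed algebraic form
\[
\eta\in H^0(U_0,\Omega^1\otimes\Fil^0).
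\]
Let $A$ be the image of $\eta$ in $\Omega^1\otimes\gr^0$. Reducing $\nabla\eta=0$ modulo $\Fil^0$ gives
\[
[\theta(v),A(v')]=[\theta(v'),A(v)]
\]
for all tangent vectors $v,v'$. Now $\theta$ is surjective and $\kg^0$ acts faithfully on $\kg^{-1}$. So $A$ vanishes on $\ker\theta$, and it is a section of the bundle associated with the $K$-module $\Hom(\kg^{-1},\kg^0)$.

The map $\delta:\kg^1\to\Hom(\kg^{-1},\kg^0)$, $u\mapsto[\,\cdot\,,u]$, is injective and $K$-equivariant. Choose a $K$-invariant complement $W_0$ of its image. Subtracting $\nabla u$ from $\eta$ for a suitable $u\in H^0(U_0,\Fil^1)$, we may assume that $A$ takes its values in the bundle associated with $W_0$.

Take local coordinates $(w,t)$ with $f=w$, and a flat trivialization of $V$. The filtration then depends on $w$ alone. Write $\eta=\sum\eta_i\,dw_i+\sum\eta'_a\,dt_a$. We have seen that $\eta'_a\in\Fil^1$. Closedness gives
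\begin{equation}\label{closed}
\partial\eta_i/\partial t_a=\partial\eta'_a/\partial w_i .
\end{equation}
Modulo $\Fil^1$ this reads $\partial A/\partial t_a=\delta(\eta'_a)$. The two sides lie in complementary subbundles, so both vanish, and $\eta'_a=0$. By \eqref{closed}, the $\eta_i$ do not depend on $t$.

Thus $\eta$ is a basic section of the bundle associated with $\Hom(\kg/\kq,\kq)$. The grading element of $\kg$ lies in $\kq$ and acts on this module with eigenvalues $1$ and $2$. So there are no $Q$-invariants, and $\eta=0$ by Proposition \ref{van}.
\end{proof}

\subsection{Galois conjugates}
Let $\rho_1:\pi_1(U)\to G$ be a Zariski dense representation into a simple adjoint group, with unipotent local monodromy and $H^1(U,\Ad\rho_1)=0$. We use two theorems about such representations.
\begin{itemize}
\item The traces of $\Ad\rho_1$ are algebraic integers in a number field. This is \cite[Theorem 1.2]{KP22}, which extends \cite{EG18}. Their hypothesis is the vanishing of the first intersection cohomology group, which is a subspace of $H^1(U,\Ad\rho_1)$.
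\item The local system $\Ad\rho_1$ underlies a polarized complex variation of Hodge structures, because $\rho_1$ is locally rigid in its Zariski closure. See \cite[Lemma 4.5]{Sim92} and \cite[Lemma 10.13]{Moc06}.
\end{itemize}

\begin{thm}\label{shimura}
The group $\Gamma$ is dense in $G_0$. There are a bounded symmetric domain $\sD'$, an irreducible arithmetic lattice $\Lambda\subset G_0\times\Aut(\sD')$, a homomorphism $(\rho,\rho'):\pi_1(U)\to\Lambda$ and a $\rho'$-equivariant holomorphic map $f':\widetilde U\to\sD'$.
\end{thm}

\begin{proof}
By Lemma \ref{basic}, $\Gamma$ is Zariski dense and not discrete. The Lie algebra of its closure is thus a non-zero ideal of $\kg_0$, so $\Gamma$ is dense.

\smallskip\noindent\textbf{Step 1.} By Proposition \ref{rigid}, the field $k:=\bQ(\tr\Ad\Gamma)\subset\bR$ is a number field, and the traces lie in $\cO_k$. By Vinberg's theorem \cite{Vin71}, the real adjoint group has a $k$-form $\mathbf G$ with $\Gamma\subset\mathbf G(k)$. Let $\kg_k$ be its Lie algebra. By Burnside's theorem, $\Ad\Gamma$ contains a basis of $\End(\kg_k)$. The ring $\cO_k[\Ad\Gamma]$ lies in the $\cO_k$-span of the dual basis for the trace form, so it is a finite $\cO_k$-module. Hence $\Gamma$ preserves an $\cO_k$-lattice in $\kg_k$, and it lies in an arithmetic subgroup $\Lambda_k\subset\mathbf G(k)$.

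\smallskip\noindent\textbf{Step 2.} Let $\sigma:k\to\bC$ be an embedding. The conjugate representation $\rho^\sigma$ into $\mathbf G^\sigma(\bC)\simeq G$ has the same kernel as $\rho$. It is Zariski dense, has unipotent local monodromy, and satisfies $H^1(U,\Ad\rho^\sigma)=0$. So $\Ad\rho^\sigma$ underlies a polarized complex variation $V_\sigma=\bigoplus_pV_\sigma^p$.

The Lie bracket spans $\Hom_G(\wedge^2\kg,\kg)$, so it has pure type by (H2). After a shift of indices, $[V_\sigma^p,V_\sigma^q]\subset V_\sigma^{p+q}$. The polarization and the Killing form $B$ identify $V_\sigma$ with its complex conjugate. Hence $\sigma(k)\subset\bR$, and $V_\sigma$ has the flat real structure $\kg_k\otimes_\sigma\bR$. By the uniqueness in (H2), $\overline{V_\sigma^p}=V_\sigma^{-p}$. By Schur's lemma, the polarization is a real multiple of $B(u,\bar v)$. Therefore
\begin{equation}\label{pol}
(-1)^{p+1}B(u,\bar u)>0\qquad\text{for }0\neq u\in V_\sigma^p .
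\end{equation}
To check the sign, evaluate on the grading element $h$, which satisfies $\bar h=-h$ and $B(h,h)>0$ when $h\neq0$. If $h=0$, use that a definite Killing form is negative. In particular $V_\sigma$ is a real variation, and its Hodge filtration $\Fil_\sigma^\bullet$ is algebraic by (H1).

\smallskip\noindent\textbf{Step 3.} We claim that $V_\sigma^p=0$ for $|p|\geq2$. Suppose not, so that $\Fil_\sigma^{-1}\neq V_\sigma$. The bundle $\Fil^0_\sigma$ consists of parabolic subalgebras. After an \'etale base change $U_1\to U$, it contains an algebraic bundle $\kb$ of Borel subalgebras. The monodromy is still Zariski dense on $U_1$. Let $\kq'\supset\kb$ be the bundle of parabolic subalgebras conjugate to $\kq$. It defines an equivariant morphism $\Phi$ from the flat principal bundle of $\rho^\sigma$ over $U_1$ to $G/Q$.

By Griffiths transversality, the derivative of $\Fil_\sigma^0$ in a flat trivialization lies in $\Fil_\sigma^{-1}/\Fil_\sigma^0$. So the derivative of $\kb$ lies in $\Fil_\sigma^{-1}/\kb$, and that of $\kq'$ lies in $(\Fil_\sigma^{-1}+\kq')/\kq'$.

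At any point, $\Fil_\sigma^{-1}$ and $\kq'$ are proper $\kb$-submodules of $\kg$. Both are sums of weight spaces for a Cartan subalgebra of $\kb$. Neither contains the lowest root space, since that space generates $\kg$ as a $\kb$-module. So their sum is not $\kg$, and $d\leq r-1$ in Lemma \ref{AS}.

Case (a) of that lemma is impossible, because $G/Q$ is an orbit of dimension $r$. In case (b), $\rho^\sigma$ is trivial on the fibers of a morphism with base of dimension at most $r-1$, and hence so is $\rho$. This contradicts Lemma \ref{basic}(iii), and the claim follows.

\smallskip\noindent\textbf{Step 4.} By \eqref{pol} and Step 3, there are two possibilities for each $\sigma$. Either $V_\sigma=V_\sigma^0$ and $\mathbf G^\sigma(\bR)$ is compact, or $\mathbf G^\sigma(\bR)$ is of Hermitian type. In the second case the period map of $V_\sigma$ is a $\rho^\sigma$-equivariant holomorphic map $f_\sigma$ to its bounded symmetric domain $\sD_\sigma$.

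Let $\sD'$ and $f'$ be the products of the $\sD_\sigma$ and of the $f_\sigma$, over the non-compact places other than the given embedding $k\subset\bR$. The elements of $\Lambda_k$ which lie in $G_0$ and act holomorphically on $\sD'$ form a subgroup of finite index containing $\Gamma$. By the theorem of Borel and Harish-Chandra, its image $\Lambda$ in $G_0\times\Aut(\sD')$ is a lattice. It is irreducible since $\mathbf G$ is absolutely simple.
\end{proof}

\section{Uniformization of the space of algebraic leaves}\label{seclat}

In this section $\sD$ may be reducible.

\begin{thm}\label{lattice}
Let $(f,\rho)$ be a saturated transverse $\sD$-structure whose foliation is algebraically integrable. Then $\kappa(\det F_f)=r$ and $\Gamma$ is a lattice in $G_0$. The map $X-D_\infty\to\Gamma\backslash\sD$ is proper and surjective.
\end{thm}

\begin{proof}
Put $F:=F_f$. This sheaf is also saturated in $\Omega^1_X(\log D_\infty)$, so we may assume that $D=D_\infty$. By Lemma \ref{basic}(ii), it remains to compute $\kappa(\det F)$ and to prove that $\Gamma$ is discrete.

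\smallskip\noindent\textbf{Step 1.} We construct basic sections $s_0,\dots,s_r\in H^0(X,(\det F)^m)$ which vanish along $D$ and whose ratios $s_i/s_0$ are algebraically independent.

Choose $q:U_0\to Y$ with $\ker dq=\ker df$, with $Y$ smooth and affine, and with all points of $U_0$ regular. The form $\omega$ is closed and its kernel is $\ker dq$. So $\omega=q^*\omega_Y$, where $\omega_Y$ is a K\"ahler form locally isometric to the Bergman form. We have $\det F=q^*K_Y$ on $U_0$, and the curvature of $K_Y$ is a positive multiple of $\omega_Y$.

Since $Y$ is Stein, H\"ormander's estimates apply to forms of type $(r,1)$ with values in $K_Y^{m-1}$, whether or not $\omega_Y$ is complete \cite[Chapter VIII, \S6]{Dem}. For large $m$ they give $L^2$ sections of $K_Y^m$ with prescribed $1$-jet at a given point. Choose $r+1$ of them whose ratios are coordinates at that point, and let $s_0,\dots,s_r$ be their pull-backs. The general fibers of $q$ have the same $L$-degree. So each $s=s_i$ satisfies
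\begin{equation}\label{L2}
\int_{U_0}|s|^2\,\omega^r\wedge\omega_X^{n-r}<\infty .
\end{equation}

Let $Z$ be a prime divisor of $X$, given by $z_1=0$ near a general point. Let $e$ be a local frame of $\det F$, and write $s=\varphi e^m$. Denote by $|e|$ the Hodge norm of $e$, and by $|e|_X$ its norm as a meromorphic $r$-form with respect to $\omega_X$. Up to a constant, the integrand of \eqref{L2} is
\[
|\varphi|^2\,|e|^{2m-2}\,|e|_X^2\;\omega_X^n .
\]
If $Z\not\subset D$, then $|e|$ is smooth and positive, and so is $|e|_X$ by saturation. Hence $\varphi$ is $L^2$ and extends holomorphically.

If $Z\subset D$, then $F$ is a subbundle of $\Omega_X^1(\log D)$ with non-zero residue at the point considered. Therefore $|e|_X\geq c|z_1|^{-1}$. The function $-\log|e|$ is plurisubharmonic, and by (H1) it is $O(\log(-\log|z_1|))$. So it extends plurisubharmonically across $Z$ \cite[Lemma 5.4]{Den22}, and $|e|\geq c>0$. Hence $\varphi/z_1$ is $L^2$, and thus holomorphic.

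By Hartogs' theorem, $s$ extends to $X$ and vanishes along $D$. This gives $\kappa(\det F)\geq r$. By Lemma \ref{sec}, all ratios of sections are first integrals, so $\kappa(\det F)=r$.

\smallskip\noindent\textbf{Step 2.} We show that all transverse derivatives of $s$ are bounded.

Let $\cA$ be the space of regular functions on the variety $\cQ$ which vanish over $D$ and which, over regular points, are locally functions of $g$ alone in the description \eqref{Q}. The section $s$ is an element of $\cA$, since $(\det F)^m$ is associated with a character of $Q$.

The form $\varpi$ sends vertical vectors of $\cQ$ onto $\kq$, and it induces $\theta$ modulo $\kq$. By saturation, it maps the logarithmic tangent bundle of $\cQ$ onto $\kg$ outside a subset of codimension at least two. For $a\in\cA$ and $\xi\in\kg$, put $\xi a:=v(a)$, where $v$ is a local logarithmic vector field with $\varpi(v)=\xi$. Over regular points this is the left invariant derivative in the variable $g$, so it does not depend on $v$. The function $\xi a$ is regular in codimension one, hence everywhere. It vanishes over $D$ because $v$ is logarithmic. Thus $\kg$ acts on $\cA$.

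Let $M\subset\cQ|_U$ be the principal $K_0$-bundle given in \eqref{Q} by the condition $g\in G_0$. A point of $\cQ$ over $x$ is an isomorphism $\kg\to\bar V_x$, and the points of $M$ are isometries for the Hodge metrics. By (H1), their matrices in a local frame of $\bar V$, and the inverse matrices, are bounded by a power of $-\log|z_1\cdots z_\ell|$. An element of $\cA$ is locally $z_1\cdots z_\ell$ times a polynomial in these matrix entries with holomorphic coefficients. Hence every element of $\cA$ is bounded on $M$.

\smallskip\noindent\textbf{Step 3.} We integrate by parts on $M$.

On $M$ the form $\varpi$ takes values in $\kg_0$. Let $\nu$ be a left invariant volume form on $G_0$, and put $\mu:=\varpi^*\nu\wedge\omega_X^{n-r}$. Up to a constant, this is the product of $\omega^r\wedge\omega_X^{n-r}$ with the Haar measure of the fibers. It is a finite non-zero measure, for which almost every point lies over a regular point.

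Let $c$ be a finite sum of products $a\bar b$ with $a,b\in\cA$, and let $\xi\in\kg_0$. Then $\xi c$ is of the same form. We claim that
\begin{equation}\label{stokes}
\int_M\xi c\;d\mu=0 .
\end{equation}
Since $G_0$ is unimodular, $\iota_\xi\nu$ is closed. It follows that
\[
(\xi c)\,\mu=d\alpha,\qquad\alpha:=c\;\varpi^*(\iota_\xi\nu)\wedge\omega_X^{n-r},
\]
first over regular points and then everywhere by continuity.

Give $M$ the Riemannian metric which is the sum of the pull-back of the Poincar\'e type metric and the squared norm of the $\mathrm{Lie}(K_0)$-component of $\varpi$. This metric is complete and has finite volume. The form $\varpi$ is bounded for it, because $\omega\leq C\omega_P$. By Step 2, $\alpha$ and $d\alpha$ are bounded, hence integrable. On a complete manifold this implies $\int_Md\alpha=0$ \cite{Gaf54}, which proves \eqref{stokes}.

\smallskip\noindent\textbf{Step 4.} We show that $s=f^*S$ for a section $S\in H^0(\sD,K_\sD^m)$.

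Realize $\sD$ as a bounded convex circular domain in $\kg^{-1}$, with base point $0$ and Bergman kernel $\beta(z,w)$. Let $p=(x,g_p)\in M$ lie over a regular point. Near $x$, the section $s$ is the pull-back by $g_p^{-1}\circ f$ of a germ
\[
S_p(z)\,(dz_1\wedge\dots\wedge dz_r)^m
\]
at $0$. Write $S_p=\sum_jS_{p,j}$, with $S_{p,j}$ homogeneous of degree $j$. The Taylor coefficients of $S_p$ are values at $p$ of iterated derivatives of $s$, so they are bounded functions of $p$.

For $g\in G_0$ near $1$, put $z=g\cdot0$ and
\[
u_p(g):=|S_p(z)|^2\,\beta(z,z)^{-m}.
\]
Up to a fixed constant, $u_p(g)$ is the value of $|s|^2$ at $g_pg$. Hence the left invariant derivative $\xi_1\cdots\xi_ju_p$ at $1$ equals $(\xi_1\cdots\xi_j|s|^2)(p)$, up to the same constant. By \eqref{stokes}, its integral over $M$ vanishes for every $j\geq1$. So integrating the Taylor series of $u_p$ coefficient by coefficient gives a constant series. Equivalently,
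\begin{equation}\label{mean}
\int_M|S_p(z)|^2\,d\mu(p)=C\,\beta(z,z)^m
\end{equation}
as formal power series in $z$ and $\bar z$.

The function $\beta(z,w)^m$ is holomorphic in $(z,\bar w)$, and $\sD$ is convex and circular. Thus $\beta(z,z)^m=\sum_j\beta_j(z)$, with $\beta_j$ a polynomial of bidegree $(j,j)$, and this series converges locally uniformly on $\sD$. By \eqref{mean}, $\int_M|S_{p,j}(z)|^2d\mu=C\beta_j(z)$. For $0<t<1$ we obtain
\[
\int_M\sum_j\|S_{p,j}\|^2_{L^2(t\sD)}\,d\mu(p)=C\int_{t\sD}\beta(z,z)^m<\infty .
\]
Homogeneous polynomials of different degrees are orthogonal in $L^2(t\sD)$. So for almost every $p$, the series $\sum_jS_{p,j}$ converges in $L^2(t\sD)$ for all $t<1$, and $S_p$ extends holomorphically to $\sD$. Translating one such extension by $g_p$ gives a section $S$ with $s=f^*S$ on an open subset of $\widetilde U$, and hence on all of $\widetilde U$.

\smallskip\noindent\textbf{Step 5.} Write $s_i=f^*S_i$. The $s_i$ are invariant under $\pi_1(U)$, and the image of $f$ contains an open set. So the $S_i$ are invariant under $\Gamma$, and under its closure in $G_0$. A vector field in the Lie algebra of this closure kills the functions $S_i/S_0$. These are local coordinates at some point of $\sD$, so the vector field is zero. Hence $\Gamma$ is discrete.
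\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{A}}
The inequality \eqref{MY} is the Bogomolov--Gieseker inequality \cite[Theorem 6.5]{Moc06} for $(E,\theta)$. Assume equality. The Higgs bundle $\End(E)$ is $\mu_L$-polystable \cite[Theorem 2.9]{Den22}, and so is its direct summand $\End_0(E)$. By \eqref{ch} and Proposition \ref{corr}(i), $F=F_f$ for a saturated transverse $\bB^r$-structure $(f,\rho)$.

If the foliation is algebraically integrable, (i) is Theorem \ref{lattice}. Suppose that it is not. By Lemma \ref{sec} and Proposition \ref{van}, no positive power of $\det F$ has a non-zero section. The differential of a rational first integral is a basic rational section of $F$, so it vanishes by Proposition \ref{van}. The rest of (ii) is Theorem \ref{shimura}.

Finally let $r=n$. Then $F=\Omega^1_X(\log D)$, the leaves are points, and $D=D_\infty$. The map $f$ is a local biholomorphism and $U\to\Gamma\backslash\bB^n$ is proper, so $\omega$ is a complete metric on $U$. Hence the local isometry $f$ is a covering, and thus a biholomorphism. \qed

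\subsection{Proof of Theorem \ref{B}}
Proposition \ref{corr}(i) gives a saturated transverse $\sD$-structure $(f,\rho)$. Its component $(f_i,\rho_i)$ in each irreducible factor $\sD_i$ of $\sD$ is again a saturated transverse structure. If $\ker df_i$ is algebraically integrable, let $\sD'_i$ be a point and let $\Lambda_i$ be the image of $\rho_i$, which is a lattice by Theorem \ref{lattice}. Otherwise take $\sD'_i$, $\Lambda_i$ and $f'_i$ from Theorem \ref{shimura}. The products $\prod\sD'_i$ and $\prod\Lambda_i$ have the required properties.

The last assertion follows from Theorem \ref{lattice} and Lemma \ref{basic}(ii), applied to $(f,\rho)$ itself. \qed

\subsection{Proof of Corollary \ref{C}}
We omit the factor $c_1(L)^{n-2}$ from intersection numbers, and put $\alpha:=c_1(F)$. By Theorem \ref{A}, it suffices to show that $3c_2(F)\leq\alpha^2$ implies that $(E,\theta)$ is stable.

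The proper non-zero saturated Higgs subsheaves of $E$ are $\cO_X$ and the sheaves $N\oplus\cO_X$, where $N\subset F$ is a saturated line bundle. The first has slope $0<\mu_L(E)$. Suppose that some $N\oplus\cO_X$ has slope at least $\mu_L(E)$. Then $\delta:=3N-2\alpha$ satisfies $\delta\cdot L\geq0$. In particular $N\cdot L>0$, so $N\oplus\cO_X$ is stable, and the Bogomolov--Gieseker inequality gives $N^2\leq0$. Since $F/N$ is torsion free, $c_2(F)\geq N\cdot\alpha-N^2$. Hence
\[
\delta^2=4\alpha^2-12(N\cdot\alpha-N^2)-3N^2\geq4\alpha^2-12c_2(F)\geq0 .
\]
By the Hodge index theorem, $\delta\cdot\alpha\geq0$. Thus $c_2(F)\geq N\cdot\alpha\geq\frac23\alpha^2$. This contradicts $3c_2(F)\leq\alpha^2$, as $\alpha^2>0$. \qed

\subsection{Examples}

\begin{example}
Case (i) of Theorem \ref{A} occurs on the product of a compact ball quotient with any projective manifold. Case (ii) occurs on the quotient of $\bB^r\times\bB^r$ by an irreducible cocompact torsion free lattice in $PU(r,1)^2$, with $F$ the cotangent bundle of the first factor. In both cases the hypotheses hold by Proposition \ref{corr}(ii).
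\end{example}

\begin{example}[Stability is needed in rank three]\label{exstab}
Let $X=S\times C$, where $S$ is a compact ball quotient surface and $C$ is a curve of genus at least two. Take $F=\Omega^1_X$, whose determinant is ample, and $L=K_S+tK_C$. Then
\[
(8c_2(F)-3c_1(F)^2)\cdot L=(2-t/3)\,K_S^2\cdot K_C .
\]
So \eqref{MY} fails for $t=7$. It is an equality for $t=6$, although $X$ is not a ball quotient.
\end{example}

\begin{example}[Saturation is needed]\label{exsat}
Let $r\geq2$, and let $(T,0)$ be an elliptic curve with a flat coordinate $z$. Let $U_1\subset T^{r+1}$ be the $r$-dimensional variety of tuples $x=(x_0,\dots,x_r)$ of distinct non-zero points with sum zero. Let $h_x$ be the function with divisor $\sum[x_i]-(r+1)[0]$ and leading term $z^{-r-1}$, and let $C_x\to T$ be the cyclic cover $w^{r+1}=h_x$. For $y\in T$, let $\chi_y$ be the unitary flat line bundle $\cO_T([y]-[0])$.

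For $1\leq j\leq r$, the holomorphic $\chi_y$-valued forms on $C_x$ in the $j$-th eigenspace are the forms $a\,dz/w^j$ with $a\in H^0(T,\chi_y(j[0]))$. By Serre duality, the first eigenspace of $H^1(C_x,\chi_y)$ has Hodge numbers $(1,r)$. It defines a representation $\rho_y$ into $PU(r,1)$ and an equivariant map $f_y:\widetilde{U_1}\to\bB^r$.

Let $a$ generate $H^0(T,\chi_y([0]))$, so that its only zero is $y$. By Griffiths' formula for the derivative of a period map, the transpose of $df_y$ is, up to a non-zero constant,
\[
H^0(T,\chi_y^{-1}(r[0]))\ni b\longmapsto\sum_i\mathrm{Res}_{x_i}\Big(\frac{ab\,dz}{h_x}\Big)\,dx_i .
\]
The residues have sum zero, so this form vanishes on $T_xU_1$ only if they all vanish. A non-zero $b$ has only $r$ zeros. Thus $df_y$ is invertible when $y\notin\{x_i\}$. When $y\in\{x_i\}$, the section $b=h_x/a$ lies in the kernel. So for $y\neq0$ the critical locus of $f_y$ is the divisor $\bigcup_i(x_i=y)$.

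Pass to a finite \'etale cover $U$ of $U_1$ on which the curves $C_x$ have semistable reduction at infinity, and choose a compactification $(X,D)$. The map to $T$ extends to regular semistable models, and hence so does $\chi_y$. By the Picard--Lefschetz formula, the local monodromy is unipotent. By Proposition \ref{corr}(ii), each $F_{f_y}$ gives a stable log Higgs bundle with equality in \eqref{MY}.

By (H2) and Lemma \ref{basic}(i), the local system $\Ad\rho_y$ determines the critical locus of $f_y$. So we obtain uncountably many non-isomorphic irreducible local systems, and only countably many of them have algebraic traces. The traces are algebraic in case (ii) of Theorem \ref{A}, and also in case (i) by the local rigidity of lattices \cite[Theorem 0.11]{GR70}. Hence for very general $y$ neither conclusion holds.
\end{example}

\end{document}
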